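# The scheme of components of Hurwitz spaces for an arbitrary finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seguin stratified the spectrum of the ring of components of Hurwitz spaces and computed the dimensions of the strata. He described the spectrum itself under strong hypotheses, which we remove. We determine all points, closure relations and irreducible components, the normalization and degree of each component, and the singular locus away from the origin. Each of Seguin's strata is a disjoint union of normal toric varieties indexed by characters of a Schur multiplier. We also prove a Conway–Parker theorem in which the frequently occurring classes need only generate a subgroup containing the commutator subgroup. This sharpens Seguin's bound on nilpotents and his count of components.

## 1. Introduction

### 1.1. Setting

Let $G$ be a finite group and put $e=|G|$. Let $k$ be an algebraically closed field whose characteristic does not divide $e$. Write ${}^gx=gxg^{-1}$.

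Fix a nonempty set $c\subseteq G\setminus\{1\}$, a partition $D$ of $c$ into $d$ nonempty conjugation-stable sets, called *blocks*, and a map $\xi:D\to\mathbb Z_{>0}$. In [S1] each block is a single conjugacy class.

Let $A$ be the monoid with generators $[x]$, $x\in c$, and relations
$$[x][y]=[{}^xy][x].$$
Its elements are the braid orbits of tuples in $c$. An element $a$ has a product $\pi(a)\in G$ and a group $\langle a\rangle$, generated by its letters.

Let $M\subseteq A$ consist of the elements with product $1$ that have, for some $n$, exactly $n\xi(b)$ letters in each block $b$. This $n$ is the degree. The *ring of components* is the commutative graded ring $R=k[M]$. Put $X=\operatorname{Spec}R$, and let $o\in X$ be the origin.

A subgroup $H$ is *$D$-generated* if $c_H=c\cap H$ generates $H$ and meets every block. Seguin's stratum $\gamma(H)$ is the locally closed subscheme of $X$ where every $m\in M$ with $\langle m\rangle\not\subseteq H$ vanishes and some $m$ with $\langle m\rangle=H$ does not. Let $\Omega(H)$ be the number of $H$-classes in $c_H$, minus $d$.

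Let $h_H(n)$ be the number of elements of $M$ of degree $n$ and group $H$. Let $\mathrm{Nil}_{n,H}$ be the space of nilpotent elements in their span.

### 1.2. Previous results

The best results I know on $X$ are those of Seguin [S1]; see also the survey [Dè].

1. The origin and the $\gamma(H)$ partition $X$, and $\dim\gamma(H)=\Omega(H)+1$ (Theorems 1.1 and 1.2).
2. $\dim \mathrm{Nil}_{n,H}=O(n^{\Omega(H)-1})$ (Theorem 4.1).
3. The degree of $\overline{\gamma(H)}$ is treated when $M$ is generated in one degree and either $\Omega(H)=0$, or $d=1$ and $\xi=1$ (§5.3).
4. The set $X$ is described under two hypotheses (§6). Every $H$ with $\Omega(H)>0$ must split as a suitable direct product, and $h_H(n)\le1$ must hold for all $n$ whenever $\Omega(H)=0$.

In [S2, Theorem 1.4] he finds the order of growth of $h_H(n)$, and its leading coefficient in the two cases of item 3. Related growth results are in [BM, DS]. For the noncommutative algebra $k[A]$, Jespers, Kubat and Van Antwerpen [JKV] relate prime ideals to subracks and group algebras.

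The Conway–Parker theorem [FV, EVW, W] classifies braid orbits by a lifting invariant when *every* class present occurs often. Stabilization with fewer frequent classes is studied in [BK, Lö, LL1, LL2]. See [LL2, §10] and [Bi, §4.3] for components when one frequent class generates the group.

### 1.3. New results

A *subquandle* is a subset $S\subseteq c$ stable under conjugation by $\langle S\rangle$. Let $\mathrm{Cl}(S)$ be the set of $\langle S\rangle$-conjugacy classes in $S$, called the classes of $S$. Call $S$ *admissible* if it meets every block.

Let $U_S$ be the group with generators $[x]$, $x\in S$, and the relations above. It has a product map $\pi:U_S\to\langle S\rangle$. Its abelianization map $\mu:U_S\to\mathbb Z^{\mathrm{Cl}(S)}$ counts letters in each class. Put
$$Z_S=\ker\pi,\qquad B_S=Z_S\cap\ker\mu .$$
The group $Z_S$ is central. The group $B_S$ is the finite reduced Schur multiplier $H_2(\langle S\rangle,S)$ (Lemma 2). For $S\subseteq T$, write $\iota:U_S\to U_T$ for the natural map.

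Let $S$ be admissible. Let $\tilde L_S\subseteq\mathbb Z^{\mathrm{Cl}(S)}$ be the lattice of vectors whose sums over the blocks equal $n\xi$ for some $n\in\mathbb Z$, the degree of the vector. Put
$$L_S=\ker(\tilde L_S\to\langle S\rangle^{\rm ab}),\qquad L_S^+=L_S\cap\mathbb N^{\mathrm{Cl}(S)},\qquad \Lambda_S=Z_S\cap\mu^{-1}(\tilde L_S).$$
If $x\in c\setminus S$ normalizes $S$, it acts on $U_S$, and we put
$$K_{S,x}=\{u^{-1}\cdot{}^xu:\ u\in U_S,\ \pi(u)\text{ commutes with }x\}.$$
This is a subgroup of $\Lambda_S$. It lies in $B_S$ if $x$ normalizes each class of $S$.

For a reduced closed cone $Y\subseteq X$ of dimension $r$, put
$$\deg Y=\lim_{n\to\infty} r!\,n^{-r}\sum_{j\le n}\dim k[Y]_j.$$
If $M$ is generated in a single degree $w$, the usual projective degree is $w^r\deg Y$.

**Theorem A (the spectrum).**

1. $X$ is the disjoint union of $\{o\}$ and locally closed subschemes $X_S\cong\operatorname{Spec}k[\Lambda_S]$, one for each admissible $S$. So the closed points other than $o$ are the pairs $(S,\phi)$ with $\phi\in\operatorname{Hom}(\Lambda_S,k^\times)$. The connected components of $X_S$ are the sets $X_{S,\chi}=\{\phi:\phi|_{B_S}=\chi\}$, for $\chi\in\operatorname{Hom}(B_S,k^\times)$. Each is isomorphic to a torus of dimension $|\mathrm{Cl}(S)|-d+1$.
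2. The closure of $X_{T,\psi}$ contains $o$. It contains $(S,\phi)$ if and only if $S$ is a union of classes of $T$ and $\phi(\lambda)=\psi(\iota\lambda)$ for all $\lambda\in\Lambda_S$ with $\iota\lambda\in B_T$.
3. The irreducible components of $X$ are exactly the $\overline{X_{S,\chi}}$ for which no $x\in c\setminus S$ both normalizes each class of $S$ and satisfies $\chi(K_{S,x})=1$.
4. The normalization of $\overline{X_{S,\chi}}$ is $\operatorname{Spec}k[L_S^+]$. If $S$ has $r_b$ classes in the block $b$, then
$$\deg\overline{X_{S,\chi}}=\Delta(S):=\frac{(|\mathrm{Cl}(S)|-d)!}{[\tilde L_S:L_S]}\prod_{b\in D}\frac{\xi(b)^{r_b-1}}{(r_b-1)!}.$$

**Theorem B (local structure).** Suppose $p=(S,\phi)$ lies on only one irreducible component $\overline{X_{T,\psi}}$ of $X$. Let $C_1,\dots,C_r$ be the classes of $T$ outside $S$, and let $L'\subseteq\mathbb Z^r$ be the projection of $L_T$ to these coordinates. Then $L'$ has finite index, and $\mathcal O_{X,p}$ is isomorphic to the local ring of
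$$\mathbb G_m^{\dim X_S}\times\operatorname{Spec}k[L'\cap\mathbb N^r]$$
at a point over the vertex of the second factor. In particular it is a normal domain.

Consequently $X$ is generically reduced. A closed point $p\ne o$ is smooth if and only if it lies on only one irreducible component and $L'$ has the form $n_1\mathbb Z\times\dots\times n_r\mathbb Z$.

For commuting $x,y\in H$, let $x\wedge y\in H_2(H,\mathbb Z)$ be the class of the corresponding torus. Let $\alpha:H_2(H,\mathbb Z)\to k^\times$ be a character. As in Schur's theory of projective representations, $x$ is *$\alpha$-regular* if $\alpha(x\wedge y)=1$ for all $y\in C_H(x)$. Let $c_\alpha$ be the set of $\alpha$-regular elements of $c_H$.

**Theorem C (Seguin's strata).** For every $D$-generated $H$, the scheme $\gamma(H)$ is reduced and normal. Its connected components $Y_\alpha$ are indexed by the characters $\alpha$ for which $c_\alpha$ generates $H$ and meets every block.

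The component $Y_\alpha$ is isomorphic to the open subset of $\operatorname{Spec}k[L^+_{c_\alpha}]$ where some monomial whose support generates $H$ is nonzero. Moreover
$$\dim Y_\alpha=|\mathrm{Cl}(c_\alpha)|-d+1,\qquad \deg\overline{\gamma(H)}=|H_2(H,c_H)|\,\Delta(c_H).$$
If $d=1$ and $\xi=1$, then $\gamma(H)$ is smooth.

Here the support $\operatorname{supp}\mu$ of a vector $\mu$, or of the corresponding monomial, is the union of the classes $C$ with $\mu_C\neq0$. The component $Y_1$ recovers Seguin's dimension formula.

**Theorem D (Conway–Parker with abelian quotient).** There is $n_0=n_0(G)$ with the following property. Let $T$ be a subquandle, $H=\langle T\rangle$, and $\nu\in\mathbb Z_{\ge1}^{\mathrm{Cl}(T)}$. Suppose the classes $C$ with $\nu_C\ge n_0$ generate a subgroup containing $[H,H]$. Then the braid orbits of tuples in $T$ that generate $H$ and have multiplicities $\nu$ map bijectively onto $\{u\in U_T:\mu(u)=\nu\}$.

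For $D$-generated $H$, put
$$\delta(H)=\max_N\ \#\{H\text{-classes in }c\cap N\}-d,$$
where $N$ runs over the normal subgroups of $H$ that meet every block and have **nonabelian** quotient $H/N$. If there is no such $N$, put $\delta(H)=-\infty$ and read $O(n^{-\infty})$ as "zero for large $n$".

**Theorem E (nilpotents and counting).** We have $\dim\mathrm{Nil}_{n,H}=O(n^{\delta(H)})$ and
$$h_H(n)=\sum_{\substack{\nu\in L^+_{c_H},\ \deg\nu=n\\ \langle\operatorname{supp}\nu\rangle=H}}|H_2(H,\operatorname{supp}\nu)|+O(n^{\delta(H)}).$$

We always have $\delta(H)\le\Omega(H)-1$, since $c_H$ generates $H$. If $H$ is nilpotent then $\delta(H)\le\Omega(H)-2$, since one class cannot generate a nonabelian nilpotent group. If all proper quotients of $H$ are abelian, as for simple groups and for $\mathfrak S_m$ with $m\ge5$, then $\delta(H)=-\infty$. In that case the nilpotents eventually vanish and the count is eventually exact.

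**Credit and scope.** Theorem A(1) combines the usual cell decomposition of binomial schemes [ES] with the lifting invariant, and is close in spirit to [JKV]. The reduction to normalizers in §4 is inspired by [LL1]. I claim no novelty for Theorem D when the frequent classes generate all of $H$. To my knowledge the remaining statements are new. The scheme structure at $o$ and at intersections of components is not determined here, and Example 2 shows that nilpotents do occur.

## 2. Preliminaries

The *support* of $a\in A$ is the smallest subquandle containing its letters. It is the union of their $\langle a\rangle$-conjugacy classes. Let $A_S$ and $M_S$ be the sets of elements of $A$ and $M$ with support contained in $S$. Braid moves preserve tuples in $S$, so $A_S$ has the same presentation as $A$ with $S$ in place of $c$.

In $A$, and in each $U_S$, we have
$$a[y]=[{}^{\pi(a)}y]\,a,\qquad [x]a={}^xa\,[x].\tag{2.1}$$
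Thus elements of product $1$, such as $[x]^e$, are central.

**Lemma 1.**

(a) Each letter of a word left-divides the element of $A$ that the word represents.

(b) If $\pi(z)=1$, then $za={}^hz\,a$ for all $a\in A$ and $h\in\langle a\rangle$.

(c) Each element of $A_S$ is a monomial in the $[x]^e$, $x\in S$, times a word of length at most $e|S|$. The monoid $M$ is finitely generated.

(d) If $m_0\in M$ has support $S$, then each $m\in M_S$ divides a power of $m_0$ in $M$.

*Proof.* (a) The relation $[y][x]=[x][x^{-1}yx]$ moves a letter to the left without changing it.

(b) We have $z[x]=[x]z={}^xz[x]$. Apply this to the letters $x$ of $a$, using (a), and iterate.

(c) A longer word repeats some letter $e$ times, and these copies can be moved to the front. For each fixed short word, membership in $M$ is a system of linear equations and congruences on the exponents of the monomial. Dickson's lemma then gives finite generation.

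(d) Let $x$ be a letter of $m_0$, and write $m_0=[x]a$. Since $\pi(a)=x^{-1}$, (2.1) gives $a[x]=m_0$. Hence ${}^xm_0={}^xa[x]=m_0$. So $m_0$ is invariant under $\langle S\rangle$, and by (a) every $[y]$ with $y\in S$ left-divides it.

If $m=[y_1]\cdots[y_l]$ and $m_0=[y_i]a_i$, centrality gives $m\,a_l\cdots a_1=m_0^l$. The cofactor lies in $M$. ∎

For $S\subseteq T$, let $A_T[S^{-1}]$ be the localization of $A_T$ at the central elements $[x]^e$, $x\in S$. It receives a homomorphism from $U_S$, and $A_S[S^{-1}]=U_S$.

For admissible $S$, choose
$$z_S=\prod_{x\in S}[x]^{en_x}\in M\qquad\text{with all }n_x\ge1.$$
Inverting $z_S$ gives the same localization. In particular $M_S[z_S^{-1}]=\Lambda_S$.

We will use the following principle three times.

**Lifting principle.** Let $\pi:W\to H=\langle T\rangle$ be a surjection of groups. In each class of $T$ choose an element $x$, and suppose given a lift $\tilde x\in W$ that commutes with $\pi^{-1}(C_H(x))$. Then $[{}^{\pi(g)}x]\mapsto{}^g\tilde x$ defines a homomorphism $U_T\to W$ over $H$. Indeed, this is a well-defined $W$-equivariant section $T\to W$, so it respects the relations.

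The next lemma is known [EVW, W]. We recall the proof because we need naturality.

**Lemma 2.** Let $H=\langle S\rangle$. There is a surjection $H_2(H,\mathbb Z)\to B_S$, natural in $S$, with kernel
$$\Theta_S=\langle x\wedge y:x\in S,\ y\in C_H(x)\rangle.$$
So $B_S\cong H_2(H,S):=H_2(H,\mathbb Z)/\Theta_S$, and $|B_S|$ is invertible in $k$. If $S$ is admissible, there is a split exact sequence
$$1\to B_S\to\Lambda_S\xrightarrow{\mu}L_S\to0.$$

*Proof.* The five-term sequence of the central extension $U_S\to H$ gives a natural map $H_2(H,\mathbb Z)\to Z_S$ with image $B_S$. It sends $x\wedge y$ to the commutator of lifts, so it kills $\Theta_S$ by (2.1).

Let $\hat H$ be a Schur cover. The lifting principle gives a map $U_S\to\hat H/\Theta_S$ over $H$. By naturality, the kernel is therefore exactly $\Theta_S$. The finite group $H_2(H,\mathbb Z)$ is killed by $|H|$.

A vector in $L_S$ lifts to some $u\in U_S$ with $\pi(u)\in[H,H]$. Multiplying $u$ by commutators makes $\pi(u)=1$. The sequence splits because $L_S$ is free abelian. ∎

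**Lemma 3.** Let $S$ be admissible, put $N=\langle S\rangle$, and let $x\in c\setminus S$ normalize $S$. Then $S_x=S\sqcup{}^Nx$ is a subquandle, and ${}^Nx$ is one of its classes. Moreover:

(a) $\kappa[x]=[x]$ in $A[S^{-1}]$ for all $\kappa\in K_{S,x}$;

(b) $\ker(U_S\to U_{S_x})=K_{S,x}$.

*Proof.* The first claim follows from $\langle S_x\rangle=N\langle x\rangle$. If $\pi(u)$ commutes with $x$, then $u[x]=[x]u={}^xu[x]$. This proves (a) and one inclusion in (b).

The central subgroup $K_{S,x}$ is stable under $x$. Form
$$W=(U_S/K_{S,x})\rtimes\langle t\rangle,$$
where $t$ has infinite order and acts as $x$. Map $W$ onto $N\langle x\rangle$ by $\pi$ and $t\mapsto x$. An element $ut^j$ lies over the centralizer of $x$ exactly when $\pi(u)$ commutes with $x$, and it then commutes with $t$.

The lifting principle now gives a map $U_{S_x}\to W$ extending $U_S\to U_S/K_{S,x}$. This proves the other inclusion. ∎

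## 3. Proof of Theorem A

**(1)** Define $X_S$ by $z_S\ne0$ and $m=0$ for all $m\notin M_S$. Its coordinate ring is $k[M_S][z_S^{-1}]=k[\Lambda_S]$. At a point of $X_S$, the nonvanishing elements of $M$ are exactly those of $M_S$. So the $X_S$ are disjoint.

Let $p\ne o$. Take a finite generating set of $M$, and let $m_0$ be the product of the generators that do not vanish at $p$. Its support $S$ is admissible. Every $m\notin M_S$ vanishes at $p$, and $z_S$ does not, by Lemma 1(d). Thus $p\in X_S$.

The remaining claims follow from Lemma 2, since $L_S$ has rank $|\mathrm{Cl}(S)|-d+1$.

**(2)** Suppose $p=(S,\phi)$ lies in $\overline{X_{T,\psi}}$. Since $z_S(p)\ne0$, we have $S\subseteq T$. For $x\in T$, the function $z_S-{}^xz_S$ vanishes on $X_T$, because $z_S$ is central in $U_T$. Hence ${}^xz_S$ is nonzero at $p$, and so ${}^xS=S$. Thus $S$ is a union of classes of $T$.

Now let $\lambda=m/m'$ with $m,m'\in M_S$ and $\iota\lambda\in B_T$. The function $m-\psi(\iota\lambda)m'$ vanishes on $X_{T,\psi}$. Therefore $\phi(\lambda)=\psi(\iota\lambda)$.

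Conversely, assume the two conditions. Then $\phi$ and $\psi$ combine to a character of $\iota(\Lambda_S)B_T$. As $k^\times$ is divisible, it extends to a character $\tilde\phi$ of $\Lambda_T$. The number $\ell$ of letters outside $S$ is a homomorphism on $\Lambda_T$ that kills $B_T$. For $t\in k$, define
$$p_t(m)=t^{\ell(m)}\tilde\phi(m)\quad(m\in M_T),\qquad p_t(m)=0\quad(m\notin M_T).$$
This is a morphism $\mathbb A^1\to X$ with $p_0=p$ and $p_t\in X_{T,\psi}$ for $t\neq0$. Using the degree in place of $\ell$ shows that $o$ is also in the closure.

**(3)** We first deduce from (2) that
$$X_{S,\chi}\subseteq\overline{X_{T,\psi}}\iff \mathrm{Cl}(S)\subseteq\mathrm{Cl}(T)\ \text{ and }\ \chi=\psi\circ\iota|_{B_S}.\tag{3.1}$$
Both sides imply that $S$ is a union of classes of $T$, so assume this. Suppose $x,y$ lie in different classes of $S$ but in one class of $T$. Then $\lambda=[x]^e[y]^{-e}\in\Lambda_S$ is nonconstant on $X_{S,\chi}$, while $\iota\lambda\in B_T$. So both sides fail. If there are no such $x,y$, then $\iota^{-1}(B_T)=B_S$, and (3.1) follows from (2).

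The sets $X_{S,\chi}$ are finitely many, disjoint, irreducible and locally closed. Hence the irreducible components of $X$ are the maximal ones among their closures.

Suppose $\overline{X_{S,\chi}}$ is not maximal. Then (3.1) holds for some $T\supsetneq S$. Any $x\in T\setminus S$ normalizes each class of $S$. Also $\chi(K_{S,x})=1$, because $K_{S,x}$ dies in $U_T$.

Conversely, suppose such an $x$ exists. Then $\mathrm{Cl}(S)\subseteq\mathrm{Cl}(S_x)$. By Lemma 3(b), $\chi$ factors through $\iota(B_S)$, so it extends to $B_{S_x}$. By (3.1), the closure is not maximal.

**(4)** Choose $\phi\in X_{S,\chi}$. Map $R\to k[L_S^+]$ by $m\mapsto\phi(m)t^{\mu(m)}$ for $m\in M_S$, and by $m\mapsto0$ otherwise. After inverting $z_S$, this induces the surjection $k[\Lambda_S]\to k[L_S]$ that defines $X_{S,\chi}$. So $\operatorname{Spec}k[L_S^+]\to\overline{X_{S,\chi}}$ is birational.

For $\nu\in L_S^+$, choose $x_C\in C$ in each class. Then $\prod_C[x_C]^{e\nu_C}$ maps to a nonzero multiple of $t^{e\nu}$. So the morphism is finite. Its source is a normal toric variety, and hence it is the normalization.

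The cokernel of the normalization map on coordinate rings has smaller dimension, so we may compute the degree in $k[L_S^+]$. The number of nonnegative vectors of degree $n$ in $\tilde L_S$ is
$$\prod_b\binom{n\xi(b)+r_b-1}{r_b-1}.$$
The nonnegative vectors of degree at most $n$ are the lattice points of a dilated polytope. Passing to $L_S$ divides their asymptotic number by $[\tilde L_S:L_S]$. This gives $\Delta(S)$. ∎

## 4. Proof of Theorem B

Let $p=(S,\phi)$ and $N=\langle S\rangle$. Call $x\in c\setminus S$ *live* if it normalizes $S$ and $\phi(K_{S,x})=1$.

**Step 1. If $m\in M$ has a letter $x\notin S$ that is not live, then $m=0$ in $\mathcal O_{X,p}$.**

Suppose $x$ does not normalize $S$. Then $(z_S-{}^xz_S)m=0$ by Lemma 1(b), and the first factor has value $\phi(z_S)\ne0$ at $p$.

Otherwise choose $\kappa\in K_{S,x}$ with $\phi(\kappa)\ne1$. Lemmas 1(a) and 3(a) give $(\kappa-1)m=0$ in $R[z_S^{-1}]$. Again the first factor is a unit at $p$.

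From now on, assume that $\overline{X_{T,\psi}}$ is the only irreducible component through $p$.

**Step 2. We have $\mathrm{Cl}(S)\subseteq\mathrm{Cl}(T)$. The live elements are those of $T\setminus S$, and each $C_i$ is a single $N$-orbit.**

Every irreducible subset containing $p$ lies in $\overline{X_{T,\psi}}$. Applying (3.1) to the connected component of $X_S$ through $p$ gives the first claim.

Consequently $K=\ker(U_S\to U_T)$ lies in $B_S$. By Theorem A(2), $\phi(K)=1$. For $x\in T\setminus S$ we have $K_{S,x}\subseteq K$, so $x$ is live.

Conversely, let $x$ be live. By Lemma 3(b), $\phi$ comes from a character of $\Lambda_{S_x}$. By Theorem A(2), $p$ lies in some $\overline{X_{S_x,\chi'}}$. This set is contained in $\overline{X_{T,\psi}}$, so (3.1) shows that ${}^Nx$ is a class of $T$.

**Step 3. The local ring.**

Put $E=A_T[S^{-1}]$ and choose $x_i\in C_i$. By Step 2, each letter in $C_i$ has the form $u[x_i]u^{-1}$ with $u\in U_S$. Braid moves sort letters by class, and $[x_i]U_S=U_S[x_i]$. So every element of $E$ can be written as
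$$u[x_1]^{a_1}\cdots[x_r]^{a_r},\qquad u\in U_S,\ a_i\ge0.$$
Likewise, $\iota(U_S)$ is normal in $U_T$, and the quotient is generated by the commuting images of the $[x_i]$. So every element of $U_T$ has the same form with $a_i\in\mathbb Z$. There $a_i=\mu_{C_i}$, and $u$ is determined modulo $K$. We obtain an isomorphism
$$E/K\ \cong\ \{u\in U_T:\mu_{C_i}(u)\ge0\text{ for all }i\}.$$
It restricts to an isomorphism
$$M_T[z_S^{-1}]/K\ \cong\ \Lambda':=\{\lambda\in\Lambda_T:\mu_{C_i}(\lambda)\ge0\text{ for all }i\}.$$

By Steps 1 and 2, all $m\notin M_T$ vanish in $\mathcal O_{X,p}$. For $\kappa\in K$ we have $(\kappa-1)\sum_{\kappa'\in K}\kappa'=0$, and the sum has value $|K|\neq0$ at $p$. So $\kappa=1$ in $\mathcal O_{X,p}$. Therefore $\mathcal O_{X,p}$ is a local ring of $k[\Lambda']$.

Since $S$ is admissible, it has a class $C$ in the same block as $C_i$. The vector $e(C_i-C)$ lies in $L_T$. Hence $L'\supseteq e\mathbb Z^r$, and Lemma 2 gives
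$$\Lambda'\cong B_T\times\mathbb Z^{\dim X_S}\times(L'\cap\mathbb N^r).$$
The algebra $k[B_T]$ is a product of copies of $k$. All monomials with a nontrivial last factor vanish at $p$. This proves the description of $\mathcal O_{X,p}$.

Each irreducible component has a closed point other than $o$ that lies on no other component. So $X$ is generically reduced. A point on two components is singular. Finally, $\operatorname{Spec}k[L'\cap\mathbb N^r]$ is smooth at its vertex exactly when the monoid is free. This means that it is generated by one element on each coordinate axis, which is the stated condition on $L'$. ∎

## 5. Proof of Theorem C

The scheme $\gamma(H)$ is open in $\operatorname{Spec}k[M_{c_H}]$. The latter is the scheme of components for $H$ with blocks $b\cap H$. So we may assume that $G=H$ and that $\gamma(H)$ is open in $X$.

By Theorem A(1), $\gamma(H)$ is the union of the $X_S$ with $\langle S\rangle=H$. By Lemma 2, the characters of $B_S$ for such an $S$ are the characters $\alpha$ of $H_2(H,\mathbb Z)$ with $S\subseteq c_\alpha$. This identification is compatible with the maps $\iota$.

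Let $Y_\alpha$ be the union of the $X_{S,\alpha}$ over the admissible $S\subseteq c_\alpha$ that generate $H$. These sets partition $\gamma(H)$. The set $Y_\alpha$ is nonempty exactly when $c_\alpha$ is admissible and generates $H$. In that case Theorem A(2) gives
$$Y_\alpha=\overline{X_{c_\alpha,\alpha}}\cap\gamma(H).$$
So the $Y_\alpha$ are closed in $\gamma(H)$, irreducible and pairwise disjoint.

Each point of $\gamma(H)$ therefore lies on only one irreducible component of $X$. By Theorem B, $\gamma(H)$ is reduced and normal. Hence the normalization in Theorem A(4) is an isomorphism over $Y_\alpha$. The nonvanishing locus of a monomial in $\operatorname{Spec}k[L^+_{c_\alpha}]$ depends only on its support. So the preimage of $Y_\alpha$ is the stated open set.

The components of maximal dimension are those with $c_\alpha=c_H$. There are $|H_2(H,c_H)|$ of them, and the closure of each has degree $\Delta(c_H)$.

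If $d=1$ and $\xi=1$, then $\tilde L_T=\mathbb Z^{\mathrm{Cl}(T)}$. Since $S$ generates $H$, we get $L'=\mathbb Z^r$ in Theorem B. So $\gamma(H)$ is smooth. ∎

## 6. Proof of Theorem D

Let $F$ be the free group on $t_1,\dots,t_r$. Put $F'=[F,F]$ and $t=t_1\cdots t_r$, and identify $F'/[F,F']$ with $\bigwedge^2\mathbb Z^r$.

A pure braid sends $(t_i)_i$ to a tuple $({}^{f_i}t_i)_i$ with the same product $t$. Each $f_i$ is unique up to right multiplication by a power of $t_i$. We use two classical facts about linking numbers (see [Mi]).

**(P1)** For $i\ne j$, the exponent sum of $t_j$ in $f_i$ is the linking number of strands $i$ and $j$. Every symmetric family of integers occurs.

**(P2)** If all linking numbers vanish, take $f_i\in F'$. For $i<j<l$, the coefficient of $t_i\wedge t_j$ in $f_l$ is Milnor's triple linking number. The Borromean braid on three given strands has zero linking numbers. Its triple linking number is $\pm1$ for those strands and $0$ for every other triple.

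**Proposition 4.** Let $T$ be a subquandle and $H=\langle T\rangle$. Let $S$ be a union of classes of $T$ such that $N=\langle S\rangle$ contains $[H,H]$. Put $E=A_T[S^{-1}]$. Then $E\to U_T$ restricts to a bijection between the subsets defined by $\mu_C\ge1$ for all classes $C$ of $T$ outside $S$.

*Proof.* Each element of the first subset has the form $uw$ with $u\in U_S$ and
$$w=[x_1]\cdots[x_r],$$
where the $x_i\in T\setminus S$ meet every class outside $S$. Braid moves put their classes in any prescribed order. Fix such a $w$. Since $H/N$ is abelian, $N$ and the $x_i$ generate $H$. By (2.1), $U_S$ and the $[x_i]$ then generate $U_T$.

*Surjectivity.* The group $\bar U=U_T/\iota(U_S)$ is a central extension of $H/N$. So its commutators are central and bilinear. It is generated by the $[x_i]$, and hence the products $\prod_i{}^{g_i}[x_i]$, with $g_i\in\bar U$, fill the coset $w[\bar U,\bar U]$. This coset consists of all elements with the same multiplicities outside $S$ as $w$. Multiplying by $U_S$ proves surjectivity.

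*Injectivity.* Suppose $w'=u[y_1]\cdots[y_r]$ has the same image in $U_T$ as $w$, where $u\in U_S$ and $y_i$ is conjugate to $x_i$ in $H$. It suffices to show that $w'=w$ in $E$.

**Step 1. The stabilizer of $w$.** Let
$$K=\{v\in U_S:vw=w\}\subseteq Z_S.$$
For $z\in Z_S$ we have $z[x_i]={}^{x_i}z[x_i]$. Thus $z^{-1}\cdot{}^{x_i}z\in K$, by Lemma 1(a). It follows that $H$ acts on $V=U_S/K$, and acts trivially on $Z=Z_S/K$.

Form $P=V\rtimes F$, with $t_i$ acting as $x_i$. Extend $\pi$ to a surjection $P\to H$ by $\pi(t_i)=x_i$. The conjugation action of $P$ on $V$ factors through $\pi$.

Let $(f_i)$ come from a pure braid, and let $v_1,\dots,v_r\in U_S$. Then there is a single $v\in U_S$ such that
$$\prod_i{}^{v_if_i}t_i=vt\ \text{ in }P,\qquad\prod_i\big[\pi({}^{v_if_i}t_i)\big]=vw\ \text{ in }E.\tag{6.1}$$
To see this, put $t_i'={}^{f_i}t_i$ and $x_i'=\pi(t_i')$. The two products are $\prod v_it_i'v_i^{-1}$ and $\prod v_i[x_i']v_i^{-1}$. Move all the $v_i^{\pm1}$ to the left, using the same commutation rule in both. What remains is $\prod t_i'=t$ and $\prod[x_i']=w$.

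**Step 2. If $\mathcal K=\ker(P\to H\times F^{\rm ab})$, then $V\cap[P,\mathcal K]=1$.**

The group $\mathcal K$ commutes with $V$, and $\mathcal K\cap V=Z$. Since $\pi(F')\subseteq N$, we have $V\mathcal K=V\rtimes F'$. Thus $\mathcal K$ is a central extension of the free group $F'$ by $Z$, and so it splits. We obtain an exact sequence
$$0\to Z\to\mathcal K^{\rm ab}\to(F')^{\rm ab}\to0$$
of modules over $P/V\mathcal K=\mathbb Z^r$.

The claim says that $Z\to H_0(\mathbb Z^r,\mathcal K^{\rm ab})$ is injective. By the long exact sequence, it suffices to prove that
$$\rho:H_1(\mathbb Z^r,\mathcal K^{\rm ab})\to H_1(\mathbb Z^r,(F')^{\rm ab})$$
is onto. Dimension shifting along the relation sequence
$$0\to(F')^{\rm ab}\to\mathbb Z[\mathbb Z^r]^r\to\mathbb Z[\mathbb Z^r]\to\mathbb Z\to0$$
identifies the target with $H_3(\mathbb Z^r,\mathbb Z)$. So the target is free abelian of rank $\binom r3$.

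We compute $H_1$ with the Koszul complex, whose $1$-cycles are the tuples $(m_i)$ with $\sum_i(1-t_i)m_i=0$. Define $\tau$ as the composite
$$H_1(\mathbb Z^r,(F')^{\rm ab})\to H_1(\mathbb Z^r,F'/[F,F'])=\big(\textstyle\bigwedge^2\mathbb Z^r\big)^r\to\mathbb Z^{\binom r3}.$$
The last map extracts, for $i<j<l$, the coefficient of $t_i\wedge t_j$ in the $l$-th entry.

Take a pure braid with all $f_i\in F'$. Choose $v_i\in U_S$ so that $\eta_i=v_if_i$ lies in $\mathcal K$. The second identity in (6.1) now reads $w=vw$, so $v=1$ in $V$. The first becomes $\prod_i{}^{\eta_i}t_i=t$. In $\mathcal K^{\rm ab}$ this says
$$\sum_i(1-t_i)\,t_1\cdots t_{i-1}\cdot\eta_i=0.$$
Thus $(t_1\cdots t_{i-1}\cdot\eta_i)_i$ is a cycle. Its image under $\tau\rho$ is the list of triple linking numbers of the braid.

By (P2), $\tau\rho$ is onto. Hence $\tau$ is a surjection between free abelian groups of the same finite rank, so it is an isomorphism. Therefore $\rho$ is onto.

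**Step 3. Conclusion.** Put $W=P/[P,\mathcal K]$. By Step 2, $V$ embeds in $W$. The quotient $W/V$ is $F/[F,F']$, and the image of $\mathcal K$ is central in $W$. Hence
$$K_i=\{{}^gt_i\,t_i^{-1}:g\in W,\ \pi(g)\in C_H(x_i)\}$$
is a central subgroup of $W$. Let $\bar W=W/K_1\cdots K_r$.

In $\bar W$, the element $t_i$ commutes with $\pi^{-1}(C_H(x_i))$. In particular the kernel of $\bar W\to H$ is central. Apply the lifting principle, using the lifts $[s]$ on $S$ and one $t_j$ for each class outside $S$. This gives $\theta:U_T\to\bar W$ with $\theta[x_i]=\zeta_it_i$, where $\zeta_i$ is central.

Choose $g_i\in P$ with $y_i=\pi({}^{g_i}t_i)$. By equivariance, $\theta[y_i]=\zeta_i\,{}^{g_i}t_i$. So $\theta(w')=\theta(w)$ gives
$$u\prod_i{}^{g_i}t_i=t\tag{6.2}$$
in $\bar W$. Multiplying $g_i$ on the right by an element over $C_H(x_i)$ does not change $y_i$, and it multiplies ${}^{g_i}t_i$ by any desired element of $K_i$. We may therefore assume that (6.2) holds in $W$.

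Let $a_{ij}$ be the exponent sum of $t_j$ in $g_i$. Reducing (6.2) modulo $V$ gives $\sum_{i,j}a_{ij}\,t_j\wedge t_i=0$. Thus $a_{ij}=a_{ji}$. By (P1), there is a pure braid whose $f_i$ can be chosen with the same exponent sums as the $g_i$.

Then $g_if_i^{-1}\in V\mathcal K$. So there are $v_i\in U_S$ with ${}^{g_i}t_i={}^{v_if_i}t_i$ in $W$. By (6.1) and (6.2), there is $v\in U_S$ such that
$$w'=uvw\ \text{ in }E,\qquad uvt=t\ \text{ in }W.$$
Since $V$ embeds in $W$, the second equation gives $uv\in K$. Hence $w'=w$. ∎

*Proof of Theorem D.* Let $I\subseteq A_T$ be the set of elements with support exactly $T$. Let $J\subseteq U_T$ be the set of elements with all $\mu_C\ge1$.

Let the polynomial ring $\mathbb Q[\tau_C:C\in\mathrm{Cl}(T)]$ act on $\mathbb Q[I]$ and $\mathbb Q[J]$, with $\tau_C$ acting as $[x]^e$ for $x\in C$. By Lemma 1(b), the choice of $x$ does not matter. Both modules are graded by $\mu$. They are finitely generated, by Lemma 1(c) and the finiteness of $B_T$ respectively.

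Let $S$ be as in Proposition 4, and put $\tau_S=\prod_{C\subseteq S}\tau_C$. The set $S$ together with one element from each other class generates $H$. So inverting $\tau_S$ turns $I\to J$ into the bijection of Proposition 4. Hence some power $\tau_S^j$ kills the kernel and cokernel of $\mathbb Q[I]\to\mathbb Q[J]$.

Choose $j'$ bounding all coordinates of the degrees of homogeneous generators of this kernel and cokernel. Both then vanish in each degree $\nu$ with $\nu_C\ge j'+ej$ for all $C\subseteq S$. There are finitely many pairs $S\subseteq T$ in $G$, so one $n_0$ works for all of them. ∎

## 7. Proof of Theorem E

An element of $M$ with group $H$ has a multiplicity vector $\nu\in L^+_{c_H}$. Its support $T=\operatorname{supp}\nu$ generates $H$. For any $\nu\in L^+_{c_H}$ whose support generates $H$, let $N$ be the normal subgroup generated by the classes with $\nu_C\ge n_0$. Call $\nu$ *good* if $H/N$ is abelian, and *bad* otherwise.

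If $\nu$ has large degree $n$, then $N$ meets every block. The coordinates of $\nu$ outside $N$ are less than $n_0$. So there are $O(n^{\delta(H)})$ bad vectors of degree $n$.

Each vector carries a bounded number of elements of $M$ with group $H$. Indeed, each generator of the module $\mathbb Q[I]$ above contributes at most one dimension to each multidegree. By Theorem D and Lemma 2, a good vector carries exactly $|H_2(H,\operatorname{supp}\nu)|$ such elements. This proves the counting formula.

Now let $f\ne0$ be a linear combination of elements of group $H$ with good multiplicity vectors. Choose $T$ minimal among the supports occurring in $f$. The terms with other supports vanish on $X_T$. By Theorem D, the terms with support $T$ map to distinct elements of $\Lambda_T$. So $f$ has nonzero image in the reduced ring $k[\Lambda_T]$, and $f$ is not nilpotent.

Thus $\mathrm{Nil}_{n,H}$ meets the span of the good elements trivially. Its dimension is at most the number of bad elements, which is $O(n^{\delta(H)})$. ∎

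## 8. Two examples

**Example 1. A stratum that is not equidimensional.** Embed $H=\mathfrak A_8$ in $G=\mathrm{Sym}(H)$ by the regular representation. Let $c$ be the single $G$-class containing the elements of order $6$ of $H$. Take $D=\{c\}$ and $\xi=1$. This is within the setting of [S1].

The set $c_H$ consists of two classes, of cycle types $(6,2)$ and $(3,2,2,1)$ in $\mathfrak A_8$. Let $\alpha$ be the nontrivial character of $H_2(H,\mathbb Z)=\mathbb Z/2$.

An element of the first class generates its own centralizer, so it is $\alpha$-regular. The element $(123)(45)(67)$ commutes with $(46)(57)$, but their lifts to the double cover do not commute. So the second class is not $\alpha$-regular. Theorems C and E give
$$\gamma(H)\cong(\mathbb A^2\setminus\{0\})\sqcup(\mathbb A^1\setminus\{0\}),\qquad h_H(n)=n+2\ \text{ for large }n.$$

**Example 2. The exponent $\delta$ can be attained.** Let $Q=\mathbb F_{13}\rtimes\mathbb Z/3$ be generated by the class $C$ of affine maps $x_i(z)=3z-2i$, for $i\in\mathbb F_{13}$. We have ${}^{x_i}x_j=x_{3j-2i}$.

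The triple $(x_i,x_j,x_l)$ has product $1$ exactly when $l-j=3(j-i)$. It then generates $Q$ exactly when $i\ne j$. Each elementary braid multiplies $j-i$ by $-3$, and $(-3)^6=1$ in $\mathbb F_{13}$. So $(j-i)^6\in\{\pm1\}$ is a braid invariant. Hence there are two distinct orbits $m,m'$ of generating triples with product $1$.

The Sylow subgroups of $Q$ are cyclic, so $H_2(Q,\mathbb Z)=0$. Thus $m$ and $m'$ have the same image in $U_C$. By Theorem A(1), $m-m'$ vanishes at every point of the scheme for $(Q,\{C\},1)$. It is therefore nilpotent.

Now let $G=Q\times B$, with $B$ a nontrivial abelian group. Take the single block $c=C\sqcup(B\setminus\{1\})$ and $\xi=1$. Then $\delta(G)=|B|-2$. The elements
$$(m-m')\prod_{y\in B\setminus\{1\}}[y]^{ea_y},\qquad a_y\ge1,$$
are linearly independent nilpotents whose terms have group $G$. Hence $\dim\mathrm{Nil}_{n,G}$ is not $o(n^{\delta(G)})$. The same example shows that Theorem D fails if the quotient by the frequent classes is only assumed metabelian.

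## References

- [Bi] A. Bianchi, *Stable rational cohomology splitting of moduli of branched covers of curves*, arXiv:2609.36884.
- [BM] A. Bianchi, J. Miller, *Polynomial stability of the homology of Hurwitz spaces*, arXiv:2303.11194.
- [BK] F. Bogomolov, Vik. Kulikov, *The ambiguity index of an equipped finite group*, arXiv:1404.5763.
- [DS] A. Davis, T. Schlank, *The Hilbert polynomial of quandles and colorings of random links*, arXiv:2304.08314.
- [Dè] P. Dèbes, *Hurwitz spaces and inverse Galois theory*, arXiv:2601.06532.
- [ES] D. Eisenbud, B. Sturmfels, *Binomial ideals*, Duke Math. J. 84 (1996).
- [EVW] J. Ellenberg, A. Venkatesh, C. Westerland, *Homological stability for Hurwitz spaces and the Cohen–Lenstra conjecture over function fields, II*, arXiv:1212.0923.
- [FV] M. Fried, H. Völklein, *The inverse Galois problem and rational points on moduli spaces*, Math. Ann. 290 (1991).
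- [JKV] E. Jespers, Ł. Kubat, A. Van Antwerpen, *The structure monoid and algebra of a non-degenerate set-theoretic solution of the Yang–Baxter equation*, arXiv:1812.02026.
- [LL1] A. Landesman, I. Levy, *Homological stability for Hurwitz spaces and applications*, arXiv:2503.03861.
- [LL2] A. Landesman, I. Levy, *The stable homology of Hurwitz modules and applications*, arXiv:2510.02068.
- [Lö] M. Lönne, *Branch stabilisation for the components of Hurwitz moduli spaces of Galois covers*, arXiv:1904.12917.
- [Mi] J. Milnor, *Link groups*, Ann. of Math. 59 (1954).
- [S1] B. Seguin, *The geometry of rings of components of Hurwitz spaces*, arXiv:2210.12793.
- [S2] B. Seguin, *Counting components of Hurwitz spaces*, arXiv:2409.18246.
- [W] M. M. Wood, *An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland*, Res. Math. Sci. 8 (2021).
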